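\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title[Colength and multiplicity of a parameter module]
{Colength and multiplicity of a parameter module:\\ a proof by deforming one entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayasaka and Hyry proved that the Buchsbaum--Rim multiplicity of a parameter
module is at most its colength and at most the colength of its Fitting ideal,
and that either equality characterizes Cohen--Macaulay rings. We deduce this
from the textbook case of parameter ideals by induction on the rank. The
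induction step adds a variable to one entry of the matrix and counts lengths.
The proof uses no complexes, no resolutions and no theory of determinantal
rings. It also reproves the known length formulas over Cohen--Macaulay rings.
\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative and Noetherian, and $\ell$ denotes length. Let
$(A,\fm)$ be a local ring of dimension $d>0$, let $F=A^r$ with $r\ge1$, and put
$n=d+r-1$. A \emph{parameter module} is a submodule $N\subseteq\fm F$ of finite
colength that is minimally generated by $n$ elements. Write $I(N)$ for the
$0$-th Fitting ideal of $F/N$. Identify $F$ with the linear forms in
$S=A[x_1,\dots,x_r]$, and let $N^\nu\subseteq S_\nu$ be the span of the
products of $\nu$ elements of $N$. The \emph{Buchsbaum--Rim multiplicity} is
\[
 e(F/N)=\lim_{\nu\to\infty}\frac{n!}{\nu^n}\,\ell(S_\nu/N^\nu).
\]
For $r=1$ this is the Hilbert--Samuel multiplicity $e(Q)$ of a parameter ideal
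$Q=N$.

\begin{theorem}[Hayasaka--Hyry]\label{main}
Let $N\subseteq F$ be a parameter module, and let $L$ be either of the numbers
$\ell(F/N)$ and $\ell(A/I(N))$.
\begin{enumerate}
\item[(a)] $L\ge e(F/N)$.
\item[(b)] If $L=e(F/N)$, then $A$ is Cohen--Macaulay.
\item[(c)] If $A$ is Cohen--Macaulay, then $L=e(F/N)$.
\end{enumerate}
\end{theorem}

Since parameter ideals exist, this is the whole of \cite[Theorem 1.3]{HH}.

\subsection*{Previous proofs}
Part (c) is due to Buchsbaum and Rim \cite[Corollary 4.5]{BR} for $\ell(F/N)$.
The equality of the two colengths in that case is due to Bruns and Vetter
\cite[2.10]{BV}. Parts (a) and (b) are due to Hayasaka and Hyry \cite{HH}. Their
proof passes to a generic matrix and uses:
\begin{itemize}
\item the generalized Koszul complexes and their acyclicity theorems;
\item the theorem of Buchsbaum--Rim and Kirby \cite{BR,K} that the Euler
characteristic of these complexes is $e(F/N)$;
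\item Serre's theorem on partial Euler characteristics;
\item the dimension formula for generic determinantal rings;
\item the Auslander--Buchsbaum formula.
\end{itemize}
Their later extension to the powers $N^\nu$ \cite{HH2} again uses the generic
matrix, the Eagon--Northcott resolution and the Euler characteristic theorem.
The last of these was reproved in \cite{BFHN} by a Koszul--\v Cech spectral
sequence. I know of no earlier proof of Theorem \ref{main} that avoids these
complexes.

\subsection*{What is new}
The contribution of this note is a proof of all three parts that uses none of
the five items above. It works directly from the limit defining $e(F/N)$.

Add a variable $t$ to one entry of a matrix of $N$. Away from the closed point
the new matrix has a unit entry, so we can delete a row and a column. A count of
lengths shows that under this deformation the total multiplicity is conserved
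and the total colength cannot increase. Induction on $r$ then gives (a) and (b)
(Sections \ref{setup} and \ref{deform}). The same count, applied to a second
deformation, gives the following bound (Section \ref{upper}). It implies (c),
and I have not found it in the literature.

\begin{theorem}\label{bound}
In the situation of Theorem \ref{main}, let $Q$ be any parameter ideal with
$QF\subseteq N$. Then
\[
 L-e(F/N)\le\binom{d+r-1}{d}\bigl(\ell(A/Q)-e(Q)\bigr).
\]
\end{theorem}

Section \ref{twists}, which is not needed for Theorem \ref{main}, shows that the
argument also proves the more general \cite[Theorem 4.1]{HH}.

Apart from basic dimension theory, we quote two textbook facts about a local
ring $(A,\fm)$.
\begin{enumerate}
\item[(F1)] If $Q$ is a parameter ideal, then $\ell(A/Q)\ge e(Q)$, with equality
if and only if $A$ is Cohen--Macaulay \cite[Theorems 14.10 and 17.11]{M}.
\item[(F2)] The ring $A(t)=A[t]_{\fm A[t]}$ is flat over $A$, with maximal ideal
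$\fm A(t)$. Hence extension of scalars to $A(t)$ preserves lengths,
$\dim A(t)=\dim A$, and $A(t)$ is Cohen--Macaulay if and only if $A$ is
\cite[Theorem 15.1 and Corollary to Theorem 23.3]{M}.
\end{enumerate}
The proof in \cite{HH} also uses (F1), in its version for modules.

Several of the underlying ideas are known. Deforming the matrix is the starting
point of \cite{HH}, where all entries are deformed at once. The behaviour of the
Buchsbaum--Rim multiplicity in complex analytic families is studied in
\cite{GK,G}, and Lemma \ref{pencil} is an elementary algebraic instance of that
kind of conservation of number. Formula \eqref{count} is standard
\cite[Appendix A.2]{F}, and the band matrix of Section \ref{upper} is a
classical example. We prove everything we need about them.

\section{Notation, and deleting a unit entry}\label{setup}

Fix $d\ge1$. The ring will change during the induction, so from now on
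$(A,\fm)$ is a local ring \emph{of any dimension}. Let $\varphi$ be an
$r\times n$ matrix over $A$, where $r\ge1$ and $n=d+r-1$. Let $N\subseteq F$ be
its column span and $I(\varphi)$ its ideal of $r\times r$ minors. Put
\[
 C_0(\varphi)=A/I(\varphi),\qquad C_1(\varphi)=F/N,\qquad
 E_\nu(\varphi)=S_\nu/N^\nu .
\]
Each is the quotient of a free module by explicit elements (minors, columns,
products of columns), so each commutes with arbitrary base change. Invertible
row and column operations do not change these modules up to isomorphism. They
vanish when $\varphi$ is surjective, so their supports lie in that of $F/N$.

Call $\varphi$ \emph{admissible} if $\ell(F/N)<\infty$. We allow unit entries,
and even $N=F$. Fix $k\in\{0,1\}$, and for admissible $\varphi$ define
\[
 L(\varphi)=\ell(C_k(\varphi)),\qquad
 e(\varphi)=\lim_{\nu\to\infty}\frac{n!}{\nu^n}\,\ell(E_\nu(\varphi)),\qquad
 \delta(\varphi)=L(\varphi)-e(\varphi).
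\]
The existence of the limit will be part of the induction. For the matrix of a
parameter module, $\delta(\varphi)$ is the difference $L-e(F/N)$ in Theorem
\ref{main}.

\begin{lemma}\label{unit}
Let $\varphi$ be admissible, with $r\ge2$ and a unit entry. Then there is an
admissible $(r-1)\times(n-1)$ matrix $\varphi'$ over $A$ with
$C_i(\varphi')\cong C_i(\varphi)$ for $i=0,1$, such that if $e(\varphi')$
exists, then $e(\varphi)$ exists and equals it.
\end{lemma}

\begin{proof}
After row and column operations, $\varphi=\diag(\varphi',1)$. The claim about
$C_i$ is then clear. If $N'$ is the column span of $\varphi'$, then
$N^\nu=\bigoplus_{j=0}^\nu (N')^jx_r^{\nu-j}$, so
\[
 \ell(E_\nu(\varphi))=\sum_{j=0}^\nu\ell(E_j(\varphi')).
\]
If the $j$-th term is $e(\varphi')j^{n-1}/(n-1)!+o(j^{n-1})$, then the sum is
$e(\varphi')\nu^n/n!+o(\nu^n)$.
\end{proof}

\section{Deformation, and the proof of (a) and (b)}\label{deform}

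Let $\varphi$ be admissible and let $\theta$ be any matrix over $A$ of the same
size. Put
\[
 B=A[t]_{(\fm,t)},\qquad \fn=(\fm,t)B,\qquad \psi=\varphi+t\theta .
\]
The module $C_1(\psi)/tC_1(\psi)=C_1(\varphi)$ has finite length. Hence the
support of $C_1(\psi)$ contains only finitely many primes $P\ne\fn$, and each
satisfies $\dim B/P=1$ and $t\notin P$. Let $\cP$ consist of these primes
together with $\fm B$, which has the same two properties. Note that
$B_{\fm B}=A(t)$.

For $P\in\cP$, let $\psi_P$ be $\psi$ regarded as a matrix over $B_P$. It is
admissible, because the primes in $\cP$ are pairwise incomparable. Put
$m_P=\ell(B/(P+tB))$, a positive integer.

\begin{lemma}\label{pencil}
If $e(\psi_P)$ exists for all $P\in\cP$, then $e(\varphi)$ exists, and
\[
 e(\varphi)=\sum_{P\in\cP}m_P\,e(\psi_P),\qquad
 \delta(\varphi)\ge\sum_{P\in\cP}m_P\,\delta(\psi_P).
\]
\end{lemma}

\begin{proof}
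For a finitely generated $B$-module $M$ with support in $\cP\cup\{\fn\}$, we
have the following identity between finite lengths:
\begin{equation}\label{count}
 \ell(M/tM)-\ell(0:_Mt)=\sum_{P\in\cP}m_P\,\ell_{B_P}(M_P).
\end{equation}
Indeed, both sides are additive on short exact sequences, the left side by the
snake lemma. By a prime filtration it suffices to check $M=B/\fn$, where both
sides are $0$, and $M=B/P$ with $P\in\cP$, where both sides are $m_P$.

Taking $M=C_k(\psi)$ and $M=E_\nu(\psi)$ gives
\begin{align*}
 L(\varphi)&\ge\sum_P m_P\,L(\psi_P),\\
 \ell(E_\nu(\varphi))&=\sum_P m_P\,\ell(E_\nu(\psi_P))
   +\ell\bigl(0:_{E_\nu(\psi)}t\bigr).
\end{align*}
It remains to show that the last term is $O(\nu^{n-1})$.

Let $R$ be the $B$-subalgebra of $S_B=B[x_1,\dots,x_r]$ generated by the $n$
columns of $\psi$, so that $S_B/R=\bigoplus_\nu E_\nu(\psi)$. Since $t$ is a
nonzerodivisor on $S_B$, multiplication by $t$ gives a graded isomorphism
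\[
 (0:_{S_B/R}t)\;\cong\;J:=(R\cap tS_B)/tR .
\]
Now $J$ is a homogeneous ideal of $R/tR$, which is a graded quotient of the
polynomial ring $A[T_1,\dots,T_n]$. So $J$ has finitely many homogeneous
generators, say $g$ of them. Each $J_\nu$ has finite length, so some power
$\fm^s$ kills all these generators. Therefore
\[
 \ell(J_\nu)\le g\,\ell(A/\fm^s)\binom{\nu+n-1}{n-1}=O(\nu^{n-1}).\qedhere
\]
\end{proof}

The next proposition contains parts (a) and (b) of Theorem \ref{main}.

\begin{proposition}\label{lower}
For every admissible matrix $\varphi$ over a local ring $A$, the limit
$e(\varphi)$ exists and $\delta(\varphi)\ge0$. If $\dim A=d$, $\varphi$ is not
surjective, and $\delta(\varphi)=0$, then $A$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
We use induction on $r$, for all local rings at once.

If $r=1$, then $N$ is an ideal $Q$ of finite colength with $d$ generators. If
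$Q=A$, all the lengths are zero. Otherwise $\dim A\le d$ by Krull's height
theorem. If $\dim A<d$, then $e(\varphi)=0$, because
$\ell(A/Q^\nu)=O(\nu^{\dim A})$. If $\dim A=d$, apply (F1).

Let $r\ge2$. By Lemma \ref{unit} and induction, the proposition holds for
admissible matrices with $r$ rows and a unit entry. So assume that all entries
of $\varphi=(a_{ij})$ lie in $\fm$, and form $\psi$ by replacing $a_{11}$ with
$a_{11}+t$.

The ideal $\mathfrak a$ generated by the second row of $\varphi$ is
$\fm$-primary, since $A/\mathfrak a$ is a quotient of $F/N$. A prime of $B$
containing all entries of $\psi$ therefore contains $\fm$. It then contains
$t=(a_{11}+t)-a_{11}$, so it is $\fn$. Thus \emph{every $\psi_P$ with $P\in\cP$
has a unit entry}, and the proposition holds for it. By Lemma \ref{pencil},
$e(\varphi)$ exists and
\[
 \delta(\varphi)\ge\sum_P m_P\,\delta(\psi_P)\ge\delta(\psi_{\fm B})\ge0 .
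\]

Suppose that $\dim A=d$ and $\delta(\varphi)=0$. Then $\delta(\psi_{\fm B})=0$.
The matrix $\psi_{\fm B}$ is defined over the $d$-dimensional ring $A(t)$. It is
not surjective, since its second row lies in the maximal ideal. So $A(t)$ is
Cohen--Macaulay, and by (F2) so is $A$.
\end{proof}

\section{The upper bound, and the proof of (c)}\label{upper}

We first show that $\delta$ can only grow when $N$ shrinks. We then shrink $N$
to a module for which $\delta$ can be estimated by hand.

\begin{lemma}\label{mono}
Let $\beta$ and $\varphi$ be admissible $r\times n$ matrices over $A$. If the
column span of $\beta$ lies in that of $\varphi$, then
$\delta(\varphi)\le\delta(\beta)$.
\end{lemma}

\begin{proof}
Write $\beta=\varphi U$ with $U$ an $n\times n$ matrix, and deform $\beta$ to
\[
 \psi=\beta+t\varphi=\varphi\,(U+t\,1_n).
\]
Lemma \ref{pencil} and Proposition \ref{lower} give
$\delta(\beta)\ge\delta(\psi_{\fm B})$. The polynomial $\det(U+t\,1_n)$ is
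monic, hence a unit in $A(t)$. So over $A(t)$ the matrices $\psi$ and $\varphi$
differ by invertible column operations. By (F2),
$\delta(\psi_{\fm B})=\delta(\varphi)$.
\end{proof}

Let $q_1,\dots,q_d\in\fm$ generate an ideal $Q$ of finite colength. Their
\emph{band matrix} with $r$ rows is the $r\times(d+r-1)$ matrix
\[
 \beta=\begin{pmatrix}
 q_1&q_2&\cdots&q_d&&&\\
 &q_1&q_2&\cdots&q_d&&\\
 &&\ddots&\ddots&&\ddots&\\
 &&&q_1&q_2&\cdots&q_d
 \end{pmatrix},
\]
with zeros in the blank positions. In the next lemma $d$ varies and may be $0$.

\begin{lemma}\label{band}
For $k\in\{0,1\}$ and $d\ge k$, we have
$\ell(C_k(\beta))\le\binom{d+r-1}{d}\ell(A/Q)$.
\end{lemma}

\begin{proof}
We use induction on $d+r$. If $r=1$, or if $d=k=0$, then $C_k(\beta)=A/Q$ and
the binomial coefficient is $1$.

Otherwise put $y=q_d$, so that the last column of $\beta$ is $yx_r$. Let
$\beta'$ be the band matrix of $q_1,\dots,q_d$ with $r-1$ rows. It is $\beta$
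without its last row and last column. Let $\bar\beta$ be the band matrix of
$q_1,\dots,q_{d-1}$ with $r$ rows over $A/yA$. It is $\beta$ modulo $y$ without
its last column, so $C_0(\bar\beta)=A/(I(\beta)+yA)$. There are exact sequences
\begin{gather}
 C_0(\beta')\xrightarrow{\ y\ }C_0(\beta)\longrightarrow
   C_0(\bar\beta)\longrightarrow0,\label{seq0}\\
 C_0(\bar\beta)\xrightarrow{\ x_r\ }C_1(\beta)\longrightarrow
   C_1(\beta')\longrightarrow0.\label{seq1}
\end{gather}
The first map in \eqref{seq0} is well defined because
$yI(\beta')\subseteq I(\beta)$, by expansion along the last column. The first
map in \eqref{seq1} is well defined because the class of $x_r$ in $C_1(\beta)$
is killed by $y$ and, by Cramer's rule, by $I(\beta)$. In both cases induction
gives
\[
 \ell(C_k(\beta))\le
 \left[\binom{d+r-2}{d}+\binom{d+r-2}{d-1}\right]\ell(A/Q)
 =\binom{d+r-1}{d}\ell(A/Q).\qedhere
\]
\end{proof}

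\begin{proof}[Proof of Theorem \ref{bound}]
Let $\varphi$ be a matrix of $N$. Write $Q=(q_1,\dots,q_d)$, and let $\beta$ be
the band matrix with $r$ rows. It is admissible by Lemma \ref{band}. Its columns
lie in $QF$, so
\[
 \ell(E_\nu(\beta))\ge\ell(S_\nu/Q^\nu S_\nu)
 =\binom{\nu+r-1}{r-1}\ell(A/Q^\nu)
 \sim\frac{e(Q)\,\nu^n}{(r-1)!\,d!}.
\]
Thus $e(\beta)\ge\binom nd e(Q)$. Since $QF\subseteq N$, Lemmas \ref{mono} and
\ref{band} give
\[
 \delta(\varphi)\le\delta(\beta)\le\binom nd\bigl(\ell(A/Q)-e(Q)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The annihilator of $F/N$ is $\fm$-primary, so it contains a parameter ideal $Q$.
If $A$ is Cohen--Macaulay, then $\ell(A/Q)=e(Q)$ by (F1). Theorem \ref{bound}
gives $L\le e(F/N)$, and part (a) gives equality.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Complement: the other modules of Hayasaka and Hyry}\label{twists}

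Theorem 4.1 of \cite{HH} replaces $L$ by the length of the zeroth homology of
the $k$-th generalized Koszul complex of $\varphi$. It asserts (a) for $k\ge-1$,
and (b) and (c) for $-1\le k\le d$. These homology modules are $C_0(\varphi)$
and
\[
 C_k(\varphi)=\Sym^k(F/N)\quad(k\ge1),\qquad
 C_{-1}(\varphi)={\textstyle\bigwedge^d}\coker(\varphi^{\mathsf T}).
\]
For $k=-1$, the module in \cite{HH} is $\bigwedge^{r-1}A^n$ modulo the
contractions of $\bigwedge^rA^n$ with the rows of $\varphi$. The isomorphisms
$\bigwedge^pA^n\cong\bigwedge^{n-p}(A^n)^*$ turn contraction into exterior
multiplication, up to sign, and so give the form above.

Each $C_k$ commutes with base change, is invariant under row and column
operations, satisfies $C_k(\diag(\varphi',1))\cong C_k(\varphi')$, and is
isomorphic to $A/N$ when $r=1$. In particular it vanishes when $\varphi$ is
surjective. Nothing else about $C_k$ was used before Lemma \ref{band}. Hence
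(a), (b) and Lemma \ref{mono} hold for every $k\ge-1$.

For (c) and Theorem \ref{bound}, it remains to extend Lemma \ref{band} to
$-1\le k\le d$. For $2\le k\le d$, use the same induction with the exact
sequence
\[
 C_{k-1}(\bar\beta)\xrightarrow{\ x_r\ }C_k(\beta)\longrightarrow
 C_k(\beta')\longrightarrow0,
\]
noting that $k-1\le d-1$. The first map is well defined because $yx_r=0$ in
$C_1(\beta)$.

For $k=-1$, the cases $r=1$ and $d=0$ again give $C_{-1}(\beta)\cong A/Q$.
Otherwise put $M=\coker(\beta^{\mathsf T})$ and
$M'=\coker((\beta')^{\mathsf T})$. Then $M=(M'\oplus A)/A(\rho,y)$, where
$\rho\in M'$ is the class of the last row of $\beta$ without its last entry. The
cokernel of $\bigwedge^dM'\to\bigwedge^dM$ is therefore
$\bigwedge^{d-1}(M'/A\rho)\otimes_AA/yA=C_{-1}(\bar\beta)$. This gives an exact
sequence
\[
 C_{-1}(\beta')\longrightarrow C_{-1}(\beta)\longrightarrow
 C_{-1}(\bar\beta)\longrightarrow0,
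\]
and the same induction applies. This proves \cite[Theorem 4.1]{HH} in full.

\end{document}
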